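\documentclass[letterpaper,10pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\til}[1]{\widetilde{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ol}{\mathcal{O}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}

\title{Trace equations and detection of surfaces in hyperbolic punctured torus bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

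\begin{abstract}
Segerman proved that every incompressible surface in a hyperbolic punctured torus bundle, other than a fiber or a semi-fiber, comes from an ideal point of the character variety. We give a short proof, which uses no triangulation and treats all of the surfaces at once. The Floyd-Hatcher edge path of a surface determines a system of trace equations whose Jacobian at infinity is diagonal, so the implicit function theorem supplies the ideal point. We then recover the surface from the action on the tree, one saddle at a time. The argument works in $\SL_2(\C)$ and covers the semi-fibers as well.
\end{abstract}

\section{Introduction}
\label{intro}

It is classical that an irreducible pair of matrices $A,B\in\SL_2(\C)$ is determined up to conjugacy by the traces of $A$, $B$ and $A^{-1}B$. The characters of the punctured torus $F$ therefore form a copy of $\C^3$, on which mapping classes act by polynomial maps. If $M$ is a bundle over the circle with fiber $F$, then an irreducible representation of $\pi_1F$ extends to $\pi_1M$ exactly when the monodromy fixes its character. We will look for such fixed points near infinity.

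\begin{defn}
By an \textbf{incompressible surface} in $M$ we mean a properly embedded orientable surface which is incompressible and $\partial$-incompressible, with no component a sphere or parallel into $\partial M$. Surfaces are connected until section \ref{disconnected}.
\end{defn}

The construction of Culler and Shalen~\cite{cullershalen} (see also \cite{shalen}) runs as follows. Let $D$ be an irreducible curve in $\Hom(\pi_1M,\SL_2(\C))$, with function field $L$ and tautological representation $\pi_1M\to\SL_2(L)$. Choose a point of the smooth projective model of $D$ at which the trace of some element has a pole. This point lies over an \textbf{ideal point} of a curve in the character variety, and its valuation gives an action of $\pi_1M$ on the Bruhat-Tits tree $T_L$.

\begin{defn}
\label{detected}
An incompressible surface $S$ is \textbf{detected} by this ideal point if there is an equivariant map from the universal cover $\til{M}$ to $T_L$, transverse to the midpoints of the edges, such that the preimage of the midpoints is the full lift of $S$. The boundary slope of $S$ is \textbf{strongly detected} if in addition the ideal point detects no closed surface.
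\end{defn}

Detection can fail. Ohtsuki~\cite{ohtsuki} determined the ideal points for 2-bridge knots and found surfaces which do not arise from them, and Chesebro and Tillmann~\cite{chesebrotillmann} found hyperbolic knots with boundary slopes that are not strongly detected. For punctured torus bundles, Segerman~\cite{segerman} proved the following theorem and its corollary for all surfaces that are not semi-fibers.

\begin{thm}
\label{main}
In a hyperbolic punctured torus bundle over the circle, every incompressible surface other than the fiber is detected by the $\SL_2(\C)$ character variety.
\end{thm}

\begin{cor}
The boundary slopes of these surfaces are strongly detected.
\end{cor}
\begin{proof}
By the classification of Floyd and Hatcher (theorem \ref{fh} below), the bundle contains no closed incompressible surface.
\end{proof}

\begin{rmk}
Projecting to $\PSL_2(\C)$ changes neither the action on the tree nor the fact that a squared trace has a pole. Both statements therefore hold for the $\PSL_2(\C)$ character variety too.
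\end{rmk}

The proof in \cite{segerman} goes through the deformation variety of the canonical ideal triangulation. Each surface is isotoped into the form of Yoshida~\cite{yoshida}, spheres are added to balance the rates at which tetrahedra collapse, and the limiting gluing equations are solved for each type of piece of the surface. Results of \cite{segerman_twisted} and \cite{tillmann_degenerations} then carry the conclusion over to the character variety. We use none of these steps. The two proofs share only the classification of the surfaces as an input.

Our plan is as follows. In section \ref{surfaces} we recall that a surface is given by a periodic sequence of slopes $v_i$ on $F$, with $v_{i-1}+v_{i+1}=n_iv_i$ and $|n_i|\geq2$. In section \ref{traces} we find a curve of representations along which the trace of $v_i$ tends to $2\cos(\pi/n_i)$, while the trace of $v_{i+1}-v_i$ has a simple pole. In the tree, the pole says that the fixed sets of consecutive slopes are one edge apart, and so each saddle of the surface is dual to an edge. The value $2\cos(\pi/n_i)$ says that the $n_i$th power of $v_i$ fixes that edge. We see in section \ref{tree} that this is just what is needed to pass from one saddle to the next.

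Several of the ideas are borrowed. Rescaling by a parameter, solving where the parameter vanishes and then perturbing is Segerman's strategy for the gluing equations, and his solutions along a fan of tetrahedra are squares of values of the Chebyshev polynomials used below. Roots of unity attached to the terms of a continued fraction are central to Ohtsuki's work \cite{ohtsuki}; see also \cite{curtis}. Treating traces as a monodromy invariant function on the Farey graph follows Bowditch~\cite{bowditch}. Baker and Petersen~\cite{bakerpetersen} and Tillmann and Yao~\cite{tillmannyao} use trace coordinates to compute character varieties of families of these bundles. The solid tori of section \ref{surfaces} appear in Kuessner~\cite{kuessner}, and building an equivariant map from fixed vertices of the complementary pieces is a standard device (compare \cite[section 3.2]{tillmann_mutation}).

\section{The Surfaces and Their Complements}
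\label{surfaces}

Let $F$ be a torus with an open disk removed, let $G=\pi_1F$, and identify $H_1(F)$ with $\Z^2$. A \textbf{slope} is a primitive vector up to sign. An element of $G$ is \textbf{primitive} if it belongs to a basis, and its slope is that of its homology class. The \textbf{Farey graph} has the slopes as its vertices, with $v$ joined to $w$ when $\det(v,w)=\pm1$. Let $\phi\in\SL_2(\Z)$ be the monodromy of $M$, so that $|\tr\phi|>2$.

\subsection{Edge paths and saddles}

A bi-infinite edge path in the Farey graph is \textbf{minimal} if no two successive edges lie in one triangle. Let $\gamma$ be a minimal path invariant under $\phi$. We index its vertices $v_i$ so that $\phi$ shifts them forward, by $k\geq1$ say, and choose their signs so that $\det(v_i,v_{i+1})=1$. Then
\begin{equation}
\label{path}
v_{i+1}=n_iv_i-v_{i-1},\qquad n_i=\det(v_{i-1},v_{i+1}),
\end{equation}
and minimality says that $|n_i|\geq2$. Since $\det\phi=1$, we have $\phi v_i=\pm v_{i+k}$ with a sign independent of $i$, and so $n_{i+k}=n_i$.

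Write $M$ as the quotient of $F\times\R$ by $(p,h)\mapsto(\phi(p),h+k)$. Then $\Gamma=\pi_1M$ is $G\rtimes\langle\tau\rangle$, where $\tau$ is a lift of this map to $\til{M}$. Conjugation by $\tau$ induces $\phi$ on $H_1(F)$.

We place one \textbf{saddle} in each \textbf{block} $F\times[i,i+1]$. In coordinates with $v_i=(1,0)$ and $v_{i+1}=(0,1)$, the block is a cube with a neighbourhood of its vertical edges removed, with left face glued to right and front face glued to back. The saddle is a disk in the cube that misses these four faces. It meets the bottom in two arcs of slope $v_i$, near the front and the back, and the top in two arcs of slope $v_{i+1}$, near the left and the right. Its other four sides are vertical arcs in $\partial F\times[i,i+1]$.

The saddles fit together periodically and descend to a surface $\Sigma\subset M$. If $k$ is even then $\Sigma$ is two-sided, and we set $S_\gamma=\Sigma$. If $k$ is odd then $\Sigma$ is one-sided, and $S_\gamma$ is the frontier of a regular neighbourhood of $\Sigma$.

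\begin{thm}[Floyd-Hatcher {\cite[Theorem 1.1]{floydhatcher}}; see also \cite{cjr}]
\label{fh}
Every connected incompressible surface in $M$ is isotopic to the fiber or to $S_\gamma$ for some minimal $\phi$-invariant edge path $\gamma$.
\end{thm}

We fix such a path $\gamma$ from now on.

\subsection{Solid tori}

A saddle cuts its cube into two balls, one containing the left and right faces and the other containing the front and back. It therefore cuts the block $F\times[i,i+1]$ into two solid tori, with cores of slopes $v_i$ and $v_{i+1}$. These solid tori meet in a disk. By van Kampen's theorem their cores, based on the saddle, form a basis of $G$.

At level $i$, the two arcs cut $F\times\{i\}$ into an annulus and a thin rectangle. Four solid tori meet this level. The annulus lies in the two with core slope $v_i$, and carries the fundamental group of each. We call their union $W_i$. The rectangle lies in the other two.

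\begin{lemma}
\label{relation}
Take a base point on one of the two arcs at level $i$. The fundamental groups of the solid tori that meet there are $\langle a\rangle$ and $\langle b\rangle$ in the block below, and $\langle c\rangle$ and $\langle b\rangle$ in the block above, where $a,b,c$ have slopes $v_{i-1},v_i,v_{i+1}$ and
$$c=ab^{\pm n_i}.$$
Moreover $b^{n_i}$ is represented by a loop in the union of the two saddles.
\end{lemma}
\begin{proof}
Let $b$ be the core of the annulus, so that $\pi_1W_i=\langle b\rangle$. Let $a$ be the loop that crosses the rectangle to the other arc and returns through the lower saddle. Let $c$ cross the rectangle in the same way and return through the upper saddle. Each of $a$ and $c$ passes once through the glued faces of the solid torus containing it, and so generates its fundamental group.

In $a^{-1}c$ the two crossings of the rectangle cancel, leaving a loop in the two saddles. These saddles lie on the boundary of $W_i$, so $a^{-1}c=b^m$ for some $m$. In homology this reads $\pm v_{i+1}\pm v_{i-1}=mv_i$, and (\ref{path}) forces $m=\pm n_i$.
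\end{proof}

\section{Trace Equations and Their Solution}
\label{traces}

\subsection{Traces along the path}

We recall the standard facts about a representation $\rho\colon G\to\SL_2(K)$, where $K$ is a field containing $\C$ (see \cite{goldman}). By Nielsen's theorem that $\mathrm{Out}(G)=\GL_2(\Z)$, primitive elements with the same slope $v$ are conjugate up to inversion. They therefore have a common trace, which we call $\chi(v)$. For every basis $v,w$ of $\Z^2$,
\begin{gather}
\label{edge}
\chi(w+v)+\chi(w-v)=\chi(v)\chi(w),\\
\label{markov}
\chi(v)^2+\chi(w)^2+\chi(w-v)^2-\chi(v)\chi(w)\chi(w-v)=\kappa,
\end{gather}
where $\kappa=2+\tr\rho(\partial F)$ does not depend on the basis. If $\kappa\neq4$, then $\rho$ is absolutely irreducible, and the three traces in (\ref{markov}) determine it up to conjugacy over the algebraic closure of $K$. The conjugating matrix is unique up to scale and solves linear equations over $K$, so it can be taken in $\GL_2(K)$.

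Define the Chebyshev polynomials $p_j(x)$, for $j\in\Z$, by $p_0=0$, $p_1=1$ and $p_{j-1}+p_{j+1}=xp_j$. Then $p_j(2\cos\theta)=\sin j\theta/\sin\theta$. Put $\xi_i=2\cos(\pi/n_i)$. Because $|n_i|\geq2$, taking $\theta=\pi/n_i$ gives
\begin{equation}
\label{root}
p_{n_i}(\xi_i)=0,\qquad p_{n_i}'(\xi_i)\neq0,\qquad p_{n_i-1}(\xi_i)=1.
\end{equation}

Write $X_i=\chi(v_i)$ and $Z_i=\chi(v_{i+1}-v_i)$. By (\ref{edge}), the sequence $y_j=\chi(jv_i-v_{i-1})$ satisfies $y_{j-1}+y_{j+1}=X_iy_j$, with $y_0=X_{i-1}$ and $y_1=Z_{i-1}$. Hence $y_j=p_j(X_i)Z_{i-1}-p_{j-1}(X_i)X_{i-1}$. Taking $j=n_i$ and $j=n_i-1$ we obtain
\begin{equation}
\label{recursion}
\begin{split}
X_{i+1}&=p_{n_i}(X_i)\,Z_{i-1}-p_{n_i-1}(X_i)\,X_{i-1},\\
Z_i&=p_{n_i-1}(X_i)\,Z_{i-1}-p_{n_i-2}(X_i)\,X_{i-1}.
\end{split}
\end{equation}

\subsection{A periodic solution near infinity}

\begin{prop}
\label{curve}
There are a complex curve with function field $K$, a smooth point of it with local ring $\Ol$ and uniformizer $t$, and a homomorphism $\rho\colon\Gamma\to\GL_2(K)$ with $\rho(G)\subset\SL_2(K)$, such that for every $i\in\Z$:
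\begin{enumerate}
\item $X_i\in\Ol$ and $X_i\equiv\xi_i \pmod t$;
\item $Z_i$ has a simple pole.
\end{enumerate}
The entries of $\rho(G)$ generate $K$ over $\C$.
\end{prop}
\begin{proof}
We multiply (\ref{recursion}) by $t$, with $u_i$ standing for $tZ_i$. Take variables $t,x_1,\dots,x_k$, and set $x_0=x_k$ and $x_{k+1}=x_1$. Define polynomials $u_0,\dots,u_k$ by
$$u_0=1+t^2,\qquad u_i=p_{n_i-1}(x_i)\,u_{i-1}-t\,p_{n_i-2}(x_i)\,x_{i-1},$$
and consider the $k$ equations
\begin{equation}
\label{system}
p_{n_i}(x_i)\,u_{i-1}=t\,\big(x_{i+1}+p_{n_i-1}(x_i)\,x_{i-1}\big),\qquad 1\leq i\leq k.
\end{equation}
By (\ref{root}), at the point $(t,x_1,\dots,x_k)=(0,\xi_1,\dots,\xi_k)$ every $u_i$ equals $1$ and the equations hold. Their Jacobian there with respect to $x_1,\dots,x_k$ is diagonal, with non-zero entries $p_{n_i}'(\xi_i)$. By the implicit function theorem, this is a smooth point of an algebraic curve of solutions, and $t$ is a uniformizer at it. Let $K=\C(t,x_1,\dots,x_k)$ be the function field of this curve, and let $\Ol$ be the local ring of the point.

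Choose a basis $g_0,g_1$ of $G$ with homology classes $v_0,v_1$, and define $\rho$ on $G$ by
$$\rho(g_0)=\begin{pmatrix}0&1\\-1&x_0\end{pmatrix},\qquad
\rho(g_1)=\begin{pmatrix}0&t\\-t^{-1}&x_1\end{pmatrix}.$$
Then $X_0=x_0$, $X_1=x_1$ and $Z_0=\tr\rho(g_0^{-1}g_1)=t+t^{-1}=u_0/t$. Induction using (\ref{recursion}) and (\ref{system}) gives $X_{i+1}=x_{i+1}$ and $Z_i=u_i/t$ for $0\leq i\leq k$. This proves the last assertion, and proves 1 and 2 for $0\leq i\leq k$.

In particular $X_k=X_0$ and $X_{k+1}=X_1$. Subtracting (\ref{markov}) for the basis $v_0,v_1$ from (\ref{markov}) for the basis $v_k,v_{k+1}$ therefore leaves
$$(Z_k-Z_0)(Z_k+Z_0-X_0X_1)=0.$$
The second factor lies in $2/t+\Ol$, so it is not zero, and $Z_k=Z_0$.

Since $(\phi v_0,\phi v_1)=\pm(v_k,v_{k+1})$, the representations $\rho$ and $g\mapsto\rho(\tau g\tau^{-1})$ of $G$ have the same traces on $g_0$, $g_1$ and $g_0^{-1}g_1$. Also $\kappa\neq4$, because (\ref{markov}) shows that $\kappa$ has a double pole. So the two representations are conjugate by a matrix in $\GL_2(K)$, which we take as $\rho(\tau)$. It follows that $\chi\circ\phi=\chi$. Thus $X_i$ and $Z_i$ have period $k$, and 1 and 2 hold for all $i$.
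\end{proof}

\begin{rmk}
The figure eight knot complement has a path with $k=1$ and $n_1=3$. With $x=x_1$ and $z=t+t^{-1}$, equation (\ref{system}) becomes $(x+1)(xz-x-z)=0$, and our solution is $x=z/(z-1)$, which tends to $1$. If instead every $n_i$ is $\pm2$, as for the semi-fibers found in \cite{segerman}, then our solution is $x_i=0$ for all $i$ and the representations of $G$ are binary dihedral. Nothing below changes in that case.
\end{rmk}

\section{Recovering the Surface from the Tree}
\label{tree}

Let $T$ be the Bruhat-Tits tree of $K$, whose vertices are the homothety classes of $\Ol$-lattices $\Lambda\subset K^2$. The group $\Gamma$ acts on $T$ through $\rho$. For $g\in G$ we write $\Fix(g)$ for the fixed set of $g$, which is a subtree or is empty. We use the following standard facts (see \cite[I.6 and II.1]{serre} and \cite{shalen}).
\begin{itemize}
\item[(T1)] An element of $\SL_2(K)$ fixes a vertex if its trace is in $\Ol$. Otherwise its translation length is twice the order of the pole of its trace.
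\item[(T2)] If two elements each fix a vertex, then the translation length of their product is twice the distance between their fixed sets.
\item[(T3)] An element of $\SL_2(K)$ that fixes $[\Lambda]$ preserves $\Lambda$. It permutes the neighbours of $[\Lambda]$ as it permutes the lines in $\Lambda/t\Lambda$.
\item[(T4)] An element $g\in\GL_2(K)$ moves every vertex a distance congruent to $\ord(\det g)$ modulo $2$.
\end{itemize}

\subsection{Fixed sets}

\begin{lemma}
\label{bridge}
\begin{enumerate}
\item If $a,b$ is a basis of $G$ whose slopes are consecutive vertices of $\gamma$, then $\Fix(a)$ and $\Fix(b)$ are disjoint non-empty subtrees, joined by a unique edge.
\item If $b$ is primitive of slope $v_i$, then $b^{n_i}$ fixes every vertex adjacent to $\Fix(b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In 1, the traces of $a$ and $b$ lie in $\Ol$, and the trace of one of $ab$, $a^{-1}b$ is some $Z_i$, which has a simple pole. By (T1) and (T2) the two fixed sets are non-empty and at distance $1$. The edge joining them is unique because $T$ is a tree.

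In 2, let $b$ fix $[\Lambda]$. The Cayley-Hamilton theorem gives
$$\rho(b)^{n_i}=p_{n_i}(X_i)\,\rho(b)-p_{n_i-1}(X_i)\,I.$$
By (\ref{root}) this acts as $-I$ on $\Lambda/t\Lambda$, and (T3) finishes the proof.
\end{proof}

\subsection{Labelling the complementary regions}

Let $\til{\Sigma}$ be the full lift of $\Sigma$ to $\til{M}$. We call the components of $\til{M}\setminus\til{\Sigma}$ \textbf{regions}.

\begin{prop}
\label{labels}
The regions can be labelled $\Gamma$-equivariantly by vertices of $T$, in such a way that the labels on the two sides of $\til{\Sigma}$ are always adjacent.
\end{prop}
\begin{proof}
Call a component of the preimage in $\til{M}$ of one of the solid tori a \textbf{chamber}. Let $C$ and $C'$ be chambers on the two sides of a lifted saddle. Their stabilizers in $G$ are $\langle a\rangle$ and $\langle b\rangle$, for a basis $a,b$ as in part 1 of lemma \ref{bridge}. Let $e$ be the edge from $\Fix(a)$ to $\Fix(b)$, and label $C$ by the endpoint of $e$ in $\Fix(a)$.

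This label does not depend on $C'$. Indeed, the other chambers that meet $C$ along a lifted saddle are the $a^jC'$, and the corresponding edges $a^je$ all have the same endpoint in $\Fix(a)$. By construction, the labels on the two sides of a lifted saddle are adjacent. The labelling is $\Gamma$-equivariant, since $\Gamma$ permutes the chambers and normalizes $G$, and the rule involves no choices.

A region is a union of chambers, glued along lifts of the annuli and rectangles at integer levels. It remains to check that the labels agree across these lifts. Each of them borders a lift of one of the arcs at its level $i$. By lemma \ref{relation}, the chambers around this lifted arc have stabilizers $\langle a\rangle,\langle b\rangle$ below and $\langle c\rangle,\langle b\rangle$ above, with $c=ab^{\pm n_i}$. The first chamber of each pair contains the lifted rectangle, and the second contains the lifted annulus.

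The lower two labels are adjacent vertices $P\in\Fix(a)$ and $Q\in\Fix(b)$. By part 2 of lemma \ref{bridge}, $b^{n_i}$ fixes $P$, and hence so does $c$. Thus $[P,Q]$ is also the unique edge from $\Fix(c)$ to $\Fix(b)$, and the upper two labels are $P$ and $Q$ as well.
\end{proof}

\subsection{The ideal point detects $S_\gamma$}

\begin{proof}[Proof of theorem \ref{main}]
By theorem \ref{fh} it is enough to detect $S_\gamma$. Let $N$ be a regular neighbourhood of $\Sigma$, viewed as an interval bundle, and let $\til{N}$ be its full lift. Define $f\colon\til{M}\to T$ by sending each point outside $\til{N}$ to the label of its region, and each interval of $\til{N}$ affinely onto the edge between the labels at its ends. By proposition \ref{labels} this map is well defined, continuous and equivariant. It is transverse to the interior points of edges, and the preimage of the midpoints is $\til{\Sigma}$.

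We now normalize $\rho$ to have determinant $1$. Let $\delta=\det\rho(\tau)$ and $L=K(\sqrt{\delta})$, and extend the valuation to $L$. Replacing $\rho(\tau)$ by $\rho(\tau)/\sqrt{\delta}$ gives a homomorphism $\Gamma\to\SL_2(L)$ with the same action on $T$. Its entries generate $L$, so it is the tautological representation of a curve $D\subset\Hom(\Gamma,\SL_2(\C))$ with function field $L$. Since $Z_0$ has a pole, our valuation lies over an ideal point of the character variety.

To compare $T$ with $T_L$ we need the parity of $\ord\delta$. Colour the vertices of $T$ alternately black and white. By (T4), $G$ preserves the colours, so the chambers over $W_i$ all have labels of one colour. This colour alternates with $i$, because $W_i$ and $W_{i+1}$ meet along a saddle. As $\tau$ carries chambers over $W_0$ to chambers over $W_k$, (T4) gives $\ord\delta\equiv k\pmod 2$.

If $k$ is even, then $K$ and $L$ have the same completion, so $T_L=T$. Thus $f$ shows that $S_\gamma=\Sigma$ is detected. If $k$ is odd, then $L$ is a ramified quadratic extension of $K$, and $T$ embeds equivariantly in $T_L$ with each edge divided in two. The preimage under $f$ of the midpoints of the new edges is the lift of the frontier of a thinner neighbourhood of $\Sigma$. This frontier is $S_\gamma$.
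\end{proof}

\section{Disconnected Surfaces}
\label{disconnected}

The proof in \cite{segerman} starts from theorem \ref{fh}, and so concerns connected surfaces. For completeness we show that allowing several components adds nothing new.

\begin{prop}
Every incompressible surface in $M$, connected or not, consists of parallel copies of one connected surface. Unless that surface is the fiber, the union is detected.
\end{prop}
\begin{proof}
The fiber cannot be made disjoint from $S_\gamma$, since their boundary slopes differ. Suppose that $S_{\gamma'}$ has been isotoped off $S_\gamma$, and keep the representation and the map $f$ built from $\gamma$. The image under $f$ of a lift of $S_{\gamma'}$ misses the midpoints of the edges of $T_L$, so $\pi_1S_{\gamma'}$ fixes a vertex. By lemma \ref{relation}, for each vertex $v'$ of $\gamma'$ this group contains a non-zero power of a primitive element of slope $v'$. Hence $\chi(v')\in\Ol$, by (T1).

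Induction using (\ref{path}) and $|n_j|\geq2$ gives $|\det(v_i,v_j)|\geq|i-j|$, and likewise for $\gamma'$. So neither path repeats a vertex, and two vertices of one of the paths are adjacent only if they are consecutive.

Fix $i$, and let $w=\epsilon v_i-v_{i-1}$, where $\epsilon$ is the sign of $n_i$. The trace $\chi(w)$ is $Z_{i-1}$ or $X_{i-1}X_i-Z_{i-1}$. It has a pole, so $w$ is on neither path. Since $\epsilon$ lies strictly between $0$ and $n_i$, the Farey edge from $v_i$ to $w$ separates $v_{i-1}$ from $v_{i+1}$ in the Farey disk. Farey edges do not cross, so it separates the two ends of $\gamma$, which are the fixed points of $\phi$. The path $\gamma'$ has the same ends, and must therefore pass through $v_i$. As this holds for every $i$, the previous paragraph gives $\gamma'=\gamma$. Disjoint isotopic incompressible surfaces are parallel \cite[section 5]{waldhausen}, and the first statement follows.

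To detect $m$ copies of $S_\gamma$, adjoin to $L$ an $m$th root $s$ of a uniformizer, and conjugate the representation by $\mathrm{diag}(s,1)$. The entries now generate $L(s)$. In the tree of this field each edge of $T_L$ is divided into $m$ edges, so the same map $f$ yields $m$ parallel copies.
\end{proof}

\end{document}
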